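# The Ricci–Bourguignon flow: complete manifolds, the sharp parameter range, and scalar curvature blow-up

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Manifolds are connected, without boundary, and of dimension $n\ge3$. We study Bourguignon's equation [Bo]

$$\partial_tg=-2(\mathrm{Ric}-\rho Rg),\qquad g(0)=g_0.\tag{1}$$

Solutions are smooth up to and including the initial time. For $0<\alpha<1$ put

$$\rho_c=\frac1{2(n-1)},\qquad a=1-2(n-1)\rho,\qquad [u]_\alpha=\sup_{x\ne y}\frac{|u(x)-u(y)|}{d(x,y)^\alpha}.$$

The case $\rho=\rho_c$, that is $a=0$, is the *Schouten flow*.

### Previous results

Catino, Cremaschi, Djadli, Mantegazza and Mazzieri [CCDMM, Theorem 2.1] proved short-time existence and uniqueness on closed manifolds for $\rho<\rho_c$. In that range they also showed that $\mathrm{Rm}$ is unbounded at a finite maximal time. For $\rho>\rho_c$ they observed that the symbol has a negative eigenvalue, but did not prove a non-existence theorem for the nonlinear equation.

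Catino and Mantegazza [CM] recently proved short-time existence and uniqueness on closed manifolds for $\rho=\rho_c$. Their theorem gives neither a curvature-based bound on the existence time nor a continuation criterion.

More is known for the Ricci flow, $\rho=0$. On complete manifolds of bounded curvature, existence is due to Shi [Sh] and uniqueness to Chen and Zhu [CZ]; see also Kotschwar [K]. Šešum [Se] proved that $\mathrm{Ric}$ blows up at a finite singular time, with quantitative forms in [W, He, KMW]. To my recollection, Liang and Zhu extended the bounded-Ricci criterion to subcritical $\rho$, and I claim no novelty for that consequence of Theorem 3.

### New results

**Theorem 1 (complete manifolds).** Let $\rho\le\rho_c$ and $K>0$, and let $(M,g_0)$ be complete with $|\mathrm{Rm}|\le K$. If $\rho=\rho_c$, assume also that $[R(g_0)]_\alpha\le K^{1+\alpha/2}$ for some $\alpha\in(0,1)$. Then (1) has a complete solution with

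$$|\mathrm{Rm}|\le CK\quad\text{on }M\times[0,c/K].\tag{2}$$

Here $c,C>0$ depend only on $n$, $\rho$ and, if $\rho=\rho_c$, on $\alpha$. Moreover:

**(a)** If $\rho<\rho_c$, then $|\nabla^k\mathrm{Rm}|\le C_kKt^{-k/2}$, and the solution is unique among solutions of bounded curvature.

**(b)** If $\rho=\rho_c$, then $[R(t)]_\alpha\le CK^{1+\alpha/2}$. If every $\nabla^k\mathrm{Rm}(g_0)$ is bounded, these tensors remain bounded and the solution is unique among solutions of bounded curvature.

**(c)** If $\rho=\rho_c$ and the Hölder hypothesis is omitted, then (2) fails for every choice of $c,C$, even on the torus.

No injectivity radius bound is assumed. Round spheres show that the order $1/K$ of the existence time is optimal. At $\rho_c$ on noncompact manifolds, I do not prove uniqueness under the Hölder hypothesis alone.

**Theorem 2 (the range is sharp).** Let $M$ be closed and $\rho>\rho_c$. The metrics $g_0$ for which (1) has a solution on some interval $[0,\tau]$, $\tau>0$, form a meagre set in the $C^\infty$ topology. They also form a meagre subset of every conformal class. Hence (1) is solvable for all initial metrics on $M$ if and only if $\rho\le\rho_c$.

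**Theorem 3 (the maximal time).** Let $M$ be closed and $\rho\le\rho_c$. Suppose the maximal solution is defined on $[0,T)$ with $T<\infty$. Then

$$\int_0^T\|\mathrm{Ric}\|_\infty\,dt=\infty,\qquad \limsup_{t\to T}\,(T-t)\|\mathrm{Ric}\|_\infty\ge\varepsilon(n,\rho)>0.\tag{3}$$

If $\rho=\rho_c$, then in addition

$$\int_0^T\max_MR\,dt=\infty,\qquad 0<\varepsilon(n)\le\limsup_{t\to T}\,(T-t)\max_MR\le\frac{n(n-1)}{n-2},\tag{4}$$

and $\|\mathrm{Rm}\|_\infty\le C(g_0)(T-t)^{-p}$, where $p$ depends only on $n$.

Thus, in every dimension, the Schouten flow continues as long as its scalar curvature is bounded above. For the Ricci flow, a counterexample to the corresponding statement has been announced in high dimensions [O].

The main tool is Lemma 5. While the metric stays $C^0$-close to a fixed background, a Hölder norm of $R$ controls the whole curvature, uniformly as $\rho\uparrow\rho_c$. We do not use [CM], and we recover its theorem as a special case.

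## 2. Preliminaries and derivative estimates

In Sections 2–4 and 6 we assume $a\ge0$. Unless indicated otherwise, constants there depend only on $n$, $\alpha$ and an upper bound for $|\rho|$. In particular they are uniform as $a\downarrow0$.

By [CCDMM, Section 3], $\partial_t\Gamma=\nabla\mathrm{Rm}*g$, $\partial_td\mu=(n\rho-1)R\,d\mu$, and

$$\begin{aligned}
\partial_t\mathrm{Rm}&=\Delta\mathrm{Rm}+\nabla^2R*g+\mathrm{Rm}*\mathrm{Rm},\\
\partial_t\mathrm{Ric}&=\Delta\mathrm{Ric}-(n-2)\rho\nabla^2R-\rho(\Delta R)g+\mathrm{Rm}*\mathrm{Rm},\\
\partial_tR&=a\Delta R+q,\qquad q=2|\mathrm{Ric}|^2-2\rho R^2.
\end{aligned}\tag{5}$$

As usual, $*$ denotes a linear combination of contractions of a tensor product.

We also use **Shi's theorem** [Sh]. A complete metric $g_0$ with $|\mathrm{Rm}|\le K$ starts a complete Ricci flow $\hat g(s)$, $0\le s\le s_n/K$, with

$$|\nabla^k\mathrm{Rm}|(\hat g(s))\le C_kKs^{-k/2},\qquad|\hat g(s)-g_0|\le CKs.\tag{6}$$

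**Lemma 4.** Let $g(t)$, $0\le t\le\tau$, be a complete solution with $|\mathrm{Rm}|\le K\le1$ on $B\times[0,\tau]$, where $B=B_{g(0)}(x,1)$.

1. We have $\displaystyle|\nabla^k\mathrm{Rm}|(x,t)\le C_{k,\tau}\Big(K+\max_{j\le k+n+1}\sup_B|\nabla^j\mathrm{Rm}|(\cdot,0)\Big)$.
2. If $a>0$ and $\tau=1$, then $|\nabla^k\mathrm{Rm}|(x,1)\le C_{k,a}K$.

*Proof.* We may assume $K>0$. Pull the solution back to the Euclidean unit ball by $\exp_x^{g(0)}$. By Rauch comparison and $|\partial_tg|\le C$, the resulting metrics are uniformly equivalent to the Euclidean one. Fix a compactly supported cutoff $0\le\phi\le1$ equal to $1$ on the half ball. Then $|\nabla\phi|\le C$.

We first localize Hamilton's interpolation inequality [H1, §12]. Let $Q$ be a tensor with $|Q|\le CK$, and let $m\ge2$ and $s\in\{0,2\}$. Put $N_0=K$ and $N_j=\|\phi^j\nabla^jQ\|_{L^{2m/j}(\phi^sd\mu)}$ for $1\le j\le m$. We claim that

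$$N_j\le CK^{1-j/m}(K+N_m)^{j/m}.\tag{7}$$

For $1\le j<m$, one integration by parts in $\int\phi^{2m+s}|\nabla^jQ|^{2m/j}$ and Hölder's inequality give
$$N_j^2\le CN_{j-1}(N_{j+1}+N_j).$$
So $N_j^*=\max_{i\le j}N_i$ satisfies $(N_j^*)^2\le CN_{j-1}^*N_{j+1}^*$. Discrete log-convexity gives $N_j^*\le CK^{1-j/m}(N_m^*)^{j/m}$. Either $N_m^*=N_m$, or $N_m^*=N_{m-1}^*$ and hence $N_m^*\le CK$. This proves (7).

Differentiating (5) gives

$$\begin{aligned}
(\partial_t-\Delta)\nabla^l\mathrm{Rm}&=\nabla^{l+2}R*g+\sum_{i+j=l}\nabla^i\mathrm{Rm}*\nabla^j\mathrm{Rm},\\
(\partial_t-a\Delta)\nabla^lR&=\sum_{i+j=l}\nabla^i\mathrm{Rm}*\nabla^j\mathrm{Rm}.
\end{aligned}$$

Set

$$E=\int\phi^{2m+2}|\nabla^{m-1}\mathrm{Rm}|^2,\quad F=\int\phi^{2m+2}|\nabla^{m-1}R|^2,\quad G=\int\phi^{2m+2}|\nabla^mR|^2,$$

$$D^2=K^2+\int\phi^{2m+2}|\nabla^m\mathrm{Rm}|^2,\qquad J=K^{2/m}D^{2-2/m}.$$

Apply (7) with $Q=\mathrm{Rm}$ and $s=2$. It bounds $\int\phi^{2m}|\nabla^{m-1}\mathrm{Rm}|^2$ and the cubic terms in $E'$ and $F'$ by $CJ$. It bounds the cubic terms in $G'$ by $CD\sqrt G$. Integrating the Laplacians and the term $\nabla^{m+1}R*g$ by parts, we get

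$$E'\le-D^2+CG+CJ,\qquad F'\le-aG+CJ,$$

$$G'\le-a\int\phi^{2m+2}|\nabla^{m+1}R|^2+Ca\int\phi^{2m}|\nabla^mR|^2+CD\sqrt G\le CK^2+CD\sqrt G.$$

The last step uses Young's inequality and (7) with $Q=R$, $s=0$ and $m+1$ in place of $m$.

Since $J\le\epsilon D^2+C_\epsilon K^2$, we obtain $(E+G)'\le C(G+K^2)$. Gronwall's inequality gives $E(t)\le C(K^2+E(0)+G(0))$.

If $a>0$, put $y=(E+LF)/K^2$ with $L=C/a$ large enough to cancel the $G$ term. Then $y'\le C_a-\frac12(D/K)^2$ and $y\le C_a(D/K)^{2-2/m}$. Hence $y'\le C_a-c_ay^{m/(m-1)}$, so $y(1)\le C_a$ regardless of $y(0)$.

Use these bounds for $2\le m\le k+n+1$. The Kato and Sobolev inequalities, applied repeatedly to the functions $|\nabla^j\mathrm{Rm}|$ on the half ball, give both assertions. ∎

Since $\partial_tg$ is linear in the curvature, bounds on all $\nabla^k\mathrm{Rm}$ give bounds on all coordinate derivatives of $g$, as in [H1, §14]. In particular:

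**(E)** On a closed manifold, a solution with bounded curvature on $[0,T)$, $T<\infty$, converges smoothly to a metric as $t\to T$.

## 3. The scalar curvature controls the full curvature

In this section $M$ is closed. Using the distance of $g(t)$, put
$$H(t)=\big[\,|\mathrm{Ric}(t)|\,\big]_\alpha+[R(t)]_\alpha .$$
This is continuous in $t$, because both functions are continuous and, on compact time intervals, uniformly Lipschitz in space. The use of a $C^0$-close background below follows Simon [Si].

**Lemma 5.** There are $\delta\in(0,1)$ and $C$ with the following property. Let $g(t)$, $0\le t\le1$, be a solution, and let $0<\eta\le\delta$. Suppose that for some metric $\bar g$,

$$\max_{k\le10}|\bar\nabla^k\mathrm{Rm}(\bar g)|\le\eta,\qquad|g(0)-\bar g|_{\bar g}\le\eta,\qquad\int_0^1\|R\|_\infty\,dt\le\eta.$$

Then

$$\|\mathrm{Rm}(1)\|_\infty+H(1)\le C\eta+C\sup_{0\le t\le1}t^2\big(\|R(t)\|_\infty+[R(t)]_\alpha\big).$$

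*Proof.* **Step 1: a linear estimate.** On a ball $B_r$ of dimensional radius, each $\exp_x^{\bar g}$ is a local diffeomorphism. The pulled-back metric is uniformly positive and bounded in $C^8$ [H3, §4]. For tensors define
$$\|v\|_\sigma=\sup_x\|(\exp^{\bar g}_x)^*v\|_{C^\sigma(B_r)},\qquad 0\le\sigma<3.$$
Decreasing $r$ gives uniformly equivalent norms, because the transition maps are local isometries between metrics with these bounds. The usual interpolation inequalities hold. For functions, $\|u\|_\alpha$ is comparable to $\|u\|_\infty+[u]_\alpha$, computed with $\bar g$. None of this involves the injectivity radius.

For a smooth tensor $v$ on $M\times[0,1]$ with $v(0)=0$,

$$\sup_t\|v\|_{2+\alpha}\le C\sup_t\|(\partial_t-\bar\Delta)v\|_\alpha.\tag{8}$$

On $\mathbb R^n$ this is the classical spatial Schauder estimate [Br]. It follows from $\|\partial^ke^{s\Delta}f\|_\infty\le Cs^{(\alpha-k)/2}[f]_\alpha$, $k=2,3$, by splitting Duhamel's integral at $s=|x-y|^2$.

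On $M$, apply the Euclidean estimate to a cutoff of $v$ in each chart. Choose the support so small that the term $(\bar g^{ij}-\delta^{ij})\partial_i\partial_j$ can be absorbed. This gives (8) with an extra term $C\sup_t\|v\|_{1+\alpha}$. Interpolation reduces that term to $C\sup_t\|v\|_0$, which the maximum principle bounds by the right side of (8).

**Step 2: the gauge.** Let $\Phi_t:(M,g(t))\to(M,\bar g)$ solve the harmonic map heat flow with $\Phi_0=\mathrm{id}$. While $\Phi_t$ is a diffeomorphism, put $\gamma=(\Phi_t)_*g(t)$ and $h=\gamma-\bar g$. The Ricci–DeTurck identity ([H2, §6], [Sh, Lemma 2.1]) gives

$$\partial_th=\gamma^{ij}\bar\nabla_i\bar\nabla_jh+\gamma^{-1}*\gamma*\mathrm{Rm}(\bar g)+\gamma^{-1}*\gamma^{-1}*\bar\nabla h*\bar\nabla h+2\rho R_\gamma\gamma.\tag{9}$$

While $|h|$ is below a small dimensional constant, the quadratic gradient term is absorbed in the equation for $|h|^2$, so
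$$(\partial_t-\gamma^{ij}\bar\nabla_i\bar\nabla_j)|h|^2\le C|h|\,(\eta+\|R\|_\infty).$$
For small $\delta$, the maximum principle and a continuity argument give $\|h\|_0\le C\eta$.

Thus $d\Phi_t$ and its inverse stay bounded. A harmonic map heat flow with bounded gradient on a closed manifold extends smoothly. A limit of the $\Phi_t$ is a local diffeomorphism homotopic to the identity, hence a diffeomorphism. So the gauge exists on all of $[0,1]$.

**Step 3: absorption.** Let $z(t)=\|h(t)\|_{2+\alpha}$. Interpolation gives $\|h\|_\sigma\le C\eta^{1-\sigma/(2+\alpha)}z^{\sigma/(2+\alpha)}$ for $\sigma\le2+\alpha$. Therefore
$$\|h\|_0z+\|h\|_\alpha\|h\|_2+\|h\|_1\|h\|_{1+\alpha}+\|h\|_\alpha\|h\|_1^2\le C\eta z.$$
As $(3,1)$-tensors,
$$\mathrm{Rm}_\gamma=\mathrm{Rm}(\bar g)+\gamma^{-1}*\bar\nabla^2h+\gamma^{-1}*\gamma^{-1}*\bar\nabla h*\bar\nabla h.$$
It follows that

$$\|\mathrm{Rm}_\gamma\|_\alpha\le C(\eta+z),\qquad\|h\|_\alpha\|\mathrm{Rm}_\gamma\|_0\le C\eta z.\tag{10}$$

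The metric $\gamma$ is isometric to $g(t)$ and uniformly equivalent to $\bar g$. Hence $\|R_\gamma\gamma\|_\alpha\le C(\|R\|_\infty+[R]_\alpha+\eta z)$, and (9) gives
$$\|(\partial_t-\bar\Delta)h\|_\alpha\le C\big(\eta z+\eta+\|R\|_\infty+[R]_\alpha\big).$$

Apply (8) to $v=t^2h$. Put $Z=\sup_tt^2z(t)<\infty$ and $\theta=\alpha/(2+\alpha)<1/2$. Since $t\|h\|_\alpha\le C\eta^{1-\theta}Z^\theta$,
$$Z\le C\eta^{1-\theta}Z^\theta+C\eta Z+C\eta+C\sup_tt^2(\|R\|_\infty+[R]_\alpha).$$
By Young's inequality, for small $\delta$ the terms containing $Z$ on the right can be absorbed. Finally, (10) gives $\|\mathrm{Rm}(1)\|_\infty+H(1)\le C(\eta+Z)$. ∎

We next estimate $R$. Define the scale-invariant quantity

$$\omega(s,t)=\begin{cases}\displaystyle\int_s^t\|\mathrm{Ric}\|_\infty\,d\sigma,&a>0,\\[2mm] \displaystyle\sup_x\int_s^t|\mathrm{Ric}|(x,\sigma)\,d\sigma+\int_s^t\|R\|_\infty\,d\sigma,&a=0.\end{cases}$$

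Having the supremum outside the integral when $a=0$ is what will give (4). In both cases,

$$C^{-1}\!\int_s^t\|R\|_\infty\le\omega\le C\!\int_s^t\|\mathrm{Ric}\|_\infty,\qquad e^{-C\omega}g(s)\le g(t)\le e^{C\omega}g(s).\tag{11}$$

**Lemma 6.** If $\omega(s,t)\le1$, then $R(t)=u+I$, where
$$\|u\|_\infty\le\|R(s)\|_\infty,\qquad[u]_\alpha\le C[R(s)]_\alpha,$$
and, if $a>0$, also $[u]_\alpha\le C(a(t-s))^{-\alpha/2}\|R(s)\|_\infty$. The remainder satisfies

$$\|I\|_\infty\le C\int_s^t\|\mathrm{Ric}\|_\infty^2,\qquad[I]_\alpha\le C\int_s^t\|\mathrm{Ric}\|_\infty H,\tag{12}$$

$$\|I\|_\infty+[I]_\alpha\le C\,\omega(s,t)\sup_{[s,t]}(\|\mathrm{Rm}\|_\infty+H).\tag{13}$$

*Proof.* Let $\mathcal P_{s,t}$ be the solution operator of $\partial_tu=a\Delta u$. It is the identity if $a=0$. Take $u=\mathcal P_{s,t}R(s)$ and $I=\int_s^t\mathcal P_{\sigma,t}q(\sigma)\,d\sigma$.

The operator $\mathcal P$ does not increase sup norms, and it increases Lipschitz constants by at most a factor $C$. For $a=0$ the latter follows from (11). For $a>0$ it follows from the Bochner inequality
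$$(\partial_t-a\Delta)|\nabla u|^2\le C\|\mathrm{Ric}\|_\infty|\nabla u|^2.$$
In that case $a(t-s)e^{-C\omega(s,t)}|\nabla u|^2+u^2$ is also a subsolution. Interpolating the resulting gradient bound with the sup bound gives the additional estimate for $[u]_\alpha$.

For a Hölder function $f$ and $r>0$, let $f_r(x)=\inf_y\{f(y)+[f]_\alpha r^{\alpha-1}d(x,y)\}$. This function is $[f]_\alpha r^{\alpha-1}$-Lipschitz, and $|f-f_r|\le[f]_\alpha r^\alpha$. Taking $r$ to be the distance between the two points being compared gives $[\mathcal Pf]_\alpha\le C[f]_\alpha$.

Finally, $|q|\le C|\mathrm{Ric}|^2$ and
$$|q(x)-q(y)|\le C\big(|\mathrm{Ric}|(x)+|\mathrm{Ric}|(y)\big)H\,d(x,y)^\alpha.$$
These give (12), and (13) when $a>0$. When $a=0$, integrate them in time at the fixed points $x,y$ to get (13). ∎

**Proposition 7.** Let $g(t)$, $0\le t<T$, be a solution on a closed manifold with $|\mathrm{Rm}(0)|\le1$. Assume either (I) $a>0$, or (II) $[R(0)]_\alpha\le1$. Then there are $\tau,C_1>0$ such that $|\mathrm{Rm}(t)|\le C_1$ for $t<\min(\tau,T)$. In case (I) these constants may depend on $a$. In case (II) they are uniform as $a\downarrow0$, and $[R(t)]_\alpha\le C$ on the same interval.

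*Proof.* The function $\Psi(t)=\sup_{s\le t}(\|\mathrm{Rm}(s)\|_\infty+s^{\alpha/2}H(s))$ is continuous, and $\Psi(0)\le1$. Suppose $\Psi(t)\le2C_1$ for some $t\le\tau\le1$.

If $\tau$ is small in terms of $C_1$, then $\omega(0,t)\le1$ and the right sides of (12) on $[0,t]$ are at most $1$. Lemma 6 gives
$$\|R(s)\|_\infty+s^{\alpha/2}[R(s)]_\alpha\le C_2\qquad(s\le t),$$
with $C_2$ independent of $C_1$. Only in case (I) does $C_2$ depend on $a$. In case (II) we also get $[R(s)]_\alpha\le C$.

For $0<s\le t$, apply Lemma 5 to the solution $\sigma\mapsto s^{-1}g(s\sigma)$. Take $\bar g=s^{-1}\hat g(s)$, where $\hat g$ is the Ricci flow from $g(0)$. By (6), the hypotheses hold with $\eta=(C+C_2)s$ once $\tau$ is small. We obtain
$$s\|\mathrm{Rm}(s)\|_\infty+s^{1+\alpha/2}H(s)\le C_3s,$$
with $C_3$ independent of $C_1$. Choose $C_1=\max(1,C_3)$, and then $\tau$. Now $\Psi(t)\le2C_1$ implies $\Psi(t)\le C_1$, and continuity finishes the proof. ∎

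## 4. Existence

We reduce to closed manifolds by a conformal modification, in the spirit of Hochard [Ho].

**Lemma 8.** Let $(M,g_0)$ be complete with $|\mathrm{Rm}|\le1$. Every relatively compact open set $\Omega\subset M$ is isometric to an open subset of a closed manifold with $|\mathrm{Rm}|\le C$ and $[R]_\alpha\le C(1+[R(g_0)]_\alpha)$. The constant is independent of $\Omega$.

*Proof.* Assume $M$ is noncompact. Let $\hat g(s)$, $0\le s\le s_n$, be as in (6). Working with $\hat g(s_n)$, choose $\chi_0\in C_c(M,[0,1])$ equal to $1$ on the unit neighbourhood of $\Omega$. Form the Greene–Wu convolution
$$\chi(x)=\int_{T_xM}\chi_0(\exp_xv)\,\zeta(v)\,dv,$$
where $\zeta$ is a radial mollifier of small dimensional radius. Then $\chi\in C_c^\infty(M,[0,1])$ and $\chi=1$ on $\Omega$. In lifted normal charts this is integration against a smooth kernel with uniformly bounded derivatives. So the first three $\hat g(s_n)$-derivatives of $\chi$ are bounded by $C$.

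By (6), $|\partial_s\hat\Gamma|\le Cs^{-1/2}$ and $|\hat\nabla\partial_s\hat\Gamma|\le Cs^{-1}$. Integrating in $s$ gives
$$|\hat\nabla\chi|+|\hat\nabla^2\chi|\le C,\qquad|\hat\nabla^3\chi|\le C(1+|\log s|),\qquad|\Delta_{\hat g(s)}\chi-\Delta_{g_0}\chi|\le C\sqrt s.$$
The first bound holds also at $s=0$. Comparing two nearby points with $s=d(x,y)^2$ shows that $[\Delta_{g_0}\chi]_\alpha\le C$.

Let $M'$ be the double of a compact connected smooth domain containing the $2$-neighbourhood of $\operatorname{supp}\chi$. Choose a smooth metric $g'$ on $M'$ equal to $g_0$ on the unit neighbourhood of $\operatorname{supp}\chi$ in the first copy. Extend $\chi$ by zero, and put $\psi=\epsilon+(1-\epsilon)\chi$ and $g''=\psi^{-2}g'$. Then $g''=g_0$ on $\Omega$, and

$$|\mathrm{Rm}''|_{g''}\le\psi^2|\mathrm{Rm}'|+C(\psi|\nabla^2\psi|+|\nabla\psi|^2),$$
$$R''=\psi^2R'+2(n-1)\psi\Delta\psi-n(n-1)|\nabla\psi|^2.$$

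The function $R''-\epsilon^2R'$ is supported in $\operatorname{supp}\chi$. Its Hölder norm with respect to $g'$ is at most $C(1+[R(g_0)]_\alpha)$. Since $g''\ge g'$, passing to $g''$ does not increase Hölder seminorms. It remains to choose $\epsilon\in(0,1)$ with $\epsilon^2(\|\mathrm{Rm}'\|_\infty+[R']_\alpha)\le1$. ∎

**Proof of existence and the estimates in Theorem 1.** Scale so that $K=1$, and take $\alpha=1/2$ if $\rho<\rho_c$. Apply Lemma 8 to an exhaustion of $M$, obtaining closed manifolds $(M_j,g_j)$. Put $\rho_j=\rho$ if $\rho<\rho_c$. Otherwise take $\rho_j<\rho_c$ with $\rho_j\uparrow\rho_c$.

By [CCDMM, Theorem 2.1], the flow with parameter $\rho_j$ starts from $g_j$. Apply Proposition 7 after a fixed rescaling, using case (II) when $\rho=\rho_c$. Together with (E), it shows that these flows exist on a common interval $[0,c]$ with $|\mathrm{Rm}|\le C$.

On each compact subset of $M$, the initial metrics eventually equal $g_0$. Lemma 4(1) and Arzelà–Ascoli therefore give a subsequence converging smoothly on compact subsets of $M\times[0,c]$. The limit solves (1) and satisfies (2). It is uniformly equivalent to $g_0$, hence complete.

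The Hölder bound in (b) passes to the limit. The derivative bounds in (a) and (b) follow from Lemma 4 by rescaling. Uniqueness is proved in Section 5. ∎

**Proof of Theorem 1(c).** Suppose that, at $\rho_c$, every metric on $\mathbb T^n$ with $|\mathrm{Rm}|\le K$ starts a solution satisfying (2), with fixed $c,C$. For $f\in C^\infty(\mathbb T^2)$ consider the initial metrics
$$e^{2\epsilon f}(dx_1^2+dx_2^2)+dx_3^2+\dots+dx_n^2.$$
For small $\epsilon$ their curvature is at most $C_n\epsilon\|\Delta f\|_\infty$. By (2) and Lemma 4(1), every $\nabla^k\mathrm{Rm}$ is $O(\epsilon)$ on bounded time intervals.

So as $\epsilon\to0$ the solutions converge smoothly to the flat metric. Along a subsequence, $R/\epsilon\to r$ and $\mathrm{Ric}_{12}/\epsilon\to v$ smoothly on compact subsets of $\mathbb T^n\times[0,\infty)$. By (2), $|v|\le C'\|\Delta f\|_\infty$, with $C'$ independent of $f$ and $t$.

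By (5), $r\equiv-2\Delta f$ and
$$\partial_tv=\Delta\Big(v+\frac{n-2}{n-1}\partial_1\partial_2f\Big),\qquad v(0)=0.$$
Thus $v\to-\frac{n-2}{n-1}\partial_1\partial_2f$ as $t\to\infty$. Hence $\|\partial_1\partial_2f\|_\infty\le2C'\|\Delta f\|_\infty$ for all $f$. This is false: take a fixed cutoff times $x_1x_2\log(x_1^2+x_2^2+\sigma^2)$ and let $\sigma\to0$. ∎

## 5. Uniqueness and non-existence

### The difference of two solutions

We use Kotschwar's variables [K], together with the difference of the scalar curvatures. Here $\rho$ is arbitrary.

Let $g,\tilde g$ be uniformly equivalent solutions of bounded curvature on $M\times[0,\tau]$, $\tau\le1$. Assume $|\tilde\nabla\widetilde{\mathrm{Rm}}|\le C\beta$, where either $\beta\equiv1$ or $\beta=t^{-1/2}$. Constants may now depend on $\rho$ and on these bounds. Norms and integrals refer to $g$, and curvatures are $(3,1)$-tensors. Put

$$h=g-\tilde g,\quad A=\Gamma-\tilde\Gamma,\quad S=\mathrm{Rm}-\widetilde{\mathrm{Rm}},\quad w=R-\tilde R,\quad e=\beta^2|h|^2+\beta|A|^2+|S|^2.$$

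Since $\nabla\mathrm{Rm}-\tilde\nabla\widetilde{\mathrm{Rm}}=\nabla S+A*\widetilde{\mathrm{Rm}}$, we have
$$|w|+|\partial_th|\le C\sqrt e,\qquad|\partial_tA|\le C(|\nabla S|+\sqrt e).$$
Write the second-order terms in (5) as divergences and subtract. This gives

$$\begin{aligned}
\partial_tS&=\operatorname{div}(\nabla S+U)+V,&|U|&\le C(|\nabla w|+\sqrt e),&|V|&\le C\beta\sqrt e,\\
\partial_tw&=a\operatorname{div}(\nabla w+U_0)+V_0,&|U_0|&\le C\sqrt e,&|V_0|&\le C\beta\sqrt e.
\end{aligned}$$

Indeed, up to bounded coefficients, $U$ consists of the terms $\nabla w$, $A*\widetilde{\mathrm{Rm}}$ and $h*\tilde\nabla\widetilde{\mathrm{Rm}}$, and $U_0$ consists of $h*d\tilde R$. The terms $V,V_0$ consist of $A*\tilde\nabla\widetilde{\mathrm{Rm}}$ and the differences of the quadratic terms.

For a compactly supported Lipschitz function $\phi$ on $M$, set
$$Y=\int e\,\phi^2,\qquad X=\int w^2\phi^2,\qquad P=\int|\nabla w|^2\phi^2.$$
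As $\beta\ge1$ is nonincreasing, $\partial_t(\beta^2|h|^2+\beta|A|^2)\le\frac14|\nabla S|^2+C\beta e$. Integration by parts then gives

$$Y'\le-\int|\nabla S|^2\phi^2+CP+C\beta Y+C\int|\nabla\phi|^2.\tag{14}$$

If $a>0$, it also gives

$$X'\le-aP+C\beta Y+C\int|\nabla\phi|^2.\tag{15}$$

If $a=0$ and $\beta=1$, then $\partial_t\,dw=dq-d\tilde q$ has norm at most $C(|\nabla S|+\sqrt e)$. Hence

$$P'\le\int|\nabla S|^2\phi^2+C(P+Y).\tag{16}$$

### Uniqueness in Theorem 1

Let $g,\tilde g$ have bounded curvature and the same complete initial metric. Rescale so that $\tau\le1$. By Lemma 4 we may take $\beta=t^{-1/2}$ in case (a) and $\beta=1$ in case (b).

Put $\mathcal E=Y+LX$ with $L$ large in case (a), and $\mathcal E=Y+P$ in case (b). By (14)–(16),
$$\mathcal E'\le C\beta\mathcal E+C\int|\nabla\phi|^2.$$
Also $\mathcal E(0^+)=0$, because $h,A,S,\nabla w$ are $O(t)$ on compact sets.

Take $\phi=(\exp(-\lambda d)-\exp(-\lambda r))_+$, where $d=d_{g_0}(x_0,\cdot)$. The terms $\int|\nabla\phi|^2$ in (14) and (15) arose by bounding $\int(|S|^2+w^2)|\nabla\phi|^2$, and we now keep this sharper expression. Since $|\nabla\phi|\le C\lambda(\phi+\exp(-\lambda r))\mathbf 1_{\{d\le r\}}$,
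$$\int(|S|^2+w^2)|\nabla\phi|^2\le C_\lambda Y+C_\lambda\exp(-2\lambda r)\operatorname{Vol}_{g_0}B(x_0,r).$$
As $\beta$ is integrable, Gronwall's inequality gives
$$\mathcal E(t)\le C_\lambda\exp(-2\lambda r)\operatorname{Vol}_{g_0}B(x_0,r).$$
By volume comparison, the right side tends to $0$ as $r\to\infty$ for a fixed large $\lambda$. Hence $h\equiv0$. This completes the proof of Theorem 1. ∎

### Proof of Theorem 2

Now $a<0$. Let $\mathcal M$ be either the space of smooth metrics on $M$ or a conformal class. Both are Baire spaces. Let $\mathcal M_N\subset\mathcal M$ consist of the metrics that start a solution on $[0,1/N]$ with $|\nabla^k\mathrm{Rm}|\le N$ for $k=0,1,2$. Every metric in $\mathcal M$ that starts a solution lies in some $\mathcal M_N$. So it suffices to prove that each $\mathcal M_N$ is nowhere dense.

Suppose $\mathcal M_N$ is dense in a nonempty open set $\mathcal O$. Fix $\tilde g_0\in\mathcal O\cap\mathcal M_N$ and a corresponding solution $\tilde g$. We use the notation above with $\beta=\phi=1$.

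**A high-frequency perturbation.** Let $\varphi_\lambda$ be $L^2$-normalized eigenfunctions with $\Delta_{\tilde g_0}\varphi_\lambda=-\lambda^2\varphi_\lambda$ and $\lambda\to\infty$. Put $u=\exp(-\lambda)\varphi_\lambda$. Each $C^k$ norm of $\varphi_\lambda$ grows at most polynomially, so $\exp(2u)\tilde g_0\to\tilde g_0$ smoothly. For this pair of metrics the conformal change formula gives
$$w=\big(2(n-1)\lambda^2-2\tilde R\big)u+O(\exp(-3\lambda/2))\quad\text{in }C^1.$$
Therefore
$$X\sim4(n-1)^2\lambda^4\exp(-2\lambda),\qquad P\sim\lambda^2X,\qquad Y\le C\|u\|_{W^{2,2}}^2\le CX.$$
By density, for each large $\lambda$ there is $g_0\in\mathcal M_N$ with $\frac12\tilde g_0\le g_0\le2\tilde g_0$ whose solution satisfies

$$X(0)>\exp(-2\lambda),\qquad P(0)>\tfrac12\lambda^2X(0),\qquad Y(0)<L_0X(0).\tag{17}$$

The constant $L_0$, and all constants below, are independent of $\lambda$.

**The frequency stays high.** Since $\tilde\nabla\tilde R$ and $\tilde\nabla^2\tilde R$ are bounded, $|(\Delta-\tilde\Delta)\tilde R|\le C(|h|+|A|)$. So $\partial_tw=a\Delta w+f$ with $\int f^2\le CY$. Consequently,

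$$X'=2|a|P+2\int wf+O(X),\qquad P'=2|a|\int(\Delta w)^2-2\int f\Delta w+O(P).$$

Together with (14), this gives, for some $C_2$,

$$X'\ge2|a|P-C_2Y,\qquad Y'\le C_2(P+Y).\tag{18}$$

Fix $L\ge\max(L_0,C_2/|a|)$. Consider the maximal initial subinterval of $[0,1/N]$ on which $Y<LX$. There $X>0$, and we use the Dirichlet quotient $Q=P/X$ as in Agmon–Nirenberg [AN]. The function $z=-\Delta w-Qw$ is $L^2$-orthogonal to $w$. Hence
$$XQ'=P'-QX'=2|a|\int z^2+2\int zf+O(P)\ge-C(X+P).$$
Thus $Q'\ge-C(1+Q)$. By (17), $Q\ge c\lambda^2$ on this subinterval when $\lambda$ is large.

**The contradiction.** For large $\lambda$, (18) gives
$$(LX-Y)'\ge\big(L|a|Q-C_2L(L+1)\big)X>0.$$
So $Y<LX$ persists on all of $[0,1/N]$. Then $X'\ge(2|a|Q-C_2L)X\ge c'\lambda^2X$, and
$$X(1/N)\ge\exp(c'\lambda^2/N-2\lambda)\longrightarrow\infty.$$
But the curvatures and volumes are bounded independently of $\lambda$, so $X\le C$. This contradiction proves that $\mathcal M_N$ is nowhere dense. ∎

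## 6. The maximal time

Let $g(t)$ be as in Theorem 3, and fix $\alpha=1/2$. Define
$$\Theta(t)=\max\Big\{\frac1T,\ \sup_{s\le t}\|\mathrm{Rm}(s)\|_\infty,\ \sup_{s\le t}H(s)^{2/(2+\alpha)}\Big\}.$$
This quantity scales like curvature. By (E) and Theorem 1, $\Theta(t)\to\infty$ as $t\to T$.

**Lemma 9.** There are $\kappa\in(0,\frac12]$ and $\Lambda\ge2$, depending only on $n$ and $\rho$, such that for $T/2\le s\le t<T$,
$$\omega(s,t)\le\kappa\quad\Longrightarrow\quad\Theta(t)\le\Lambda\Theta(s).$$

*Proof.* The constants $C$ in this proof are independent of $\kappa$. Rescale so that $\Theta(s)=\kappa$. Then $s\ge T/2\ge1/(2\kappa)\ge1$, and $\omega(s-1,t)\le C\kappa$.

Let $\bar g$ be the Ricci flow of $g(s)$ at time $1$, which exists for small $\kappa$. By (6) and (11), Lemma 5 applies on every interval $[\sigma-1,\sigma]$ with $\sigma\in[s,t]$. We can use this same $\bar g$ on each interval, with $\eta=C\kappa\le\delta$.

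Put $Z=\sup_{[s,t]}(\|\mathrm{Rm}\|_\infty+H)$. On $[s-1,s]$ we have $\|R\|_\infty+[R]_\alpha\le C$. On $[s,t]$, Lemma 6 with (13) gives $\|R\|_\infty+[R]_\alpha\le C+C\kappa Z$. Lemma 5 therefore yields
$$Z\le C+C\kappa Z.$$
Fix $\kappa$ so small that $Z\le2C$. Then $\Theta(t)\le\max(1,2C)$, and we take $\Lambda=\max(1,2C)/\kappa$. ∎

**Proof of (3).** Suppose $\int_0^T\|\mathrm{Ric}\|_\infty<\infty$. Then, for some $s$ near $T$, we have $\omega(s,t)\le\kappa$ for all $t\in[s,T)$. Lemma 9 bounds $\Theta$, a contradiction.

Now put $\theta=1/(2\Lambda)$ and $t_j=(1-\theta^j)T$. We claim that

$$\omega(t_j,t_{j+1})>\kappa\quad\text{for infinitely many }j.\tag{19}$$

Otherwise Lemma 9 gives $\Theta(t_j)=O(\Lambda^j)$. Since $\sum_j(\theta\Lambda)^j<\infty$, this makes $\int_0^T\Theta$ finite, contradicting what was just proved.

By (11),
$$\omega(t_j,t_{j+1})\le C\log(1/\theta)\sup_{[t_j,t_{j+1}]}(T-t)\|\mathrm{Ric}\|_\infty.$$
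So (19) gives the second assertion of (3).

**Proof of (4).** Let $\rho=\rho_c$. From (5) and $R^2\le n|\mathrm{Ric}|^2$,

$$\partial_tR=2|\mathrm{Ric}|^2-\frac{R^2}{n-1}\ \ge\ \frac{n-2}{n-1}|\mathrm{Ric}|^2\ \ge\ \frac{n-2}{n(n-1)}R^2.\tag{20}$$

The resulting pointwise inequality for $R$ was noted in [CCDMM, §4.1]. It shows that $R$ is nondecreasing at each point. Since $R(x,\cdot)$ is finite on $[0,T)$, ODE comparison gives

$$\min_MR(0)\le R(x,t)\le\frac{n(n-1)}{(n-2)(T-t)}.\tag{21}$$

This proves the upper bound in (4).

The first inequality in (20) gives $\int_s^t|\mathrm{Ric}|^2(x,\sigma)\,d\sigma\le4\sup_{[s,t]}\|R\|_\infty$ for every $x$. By Cauchy–Schwarz,

$$\omega(s,t)\le2\sqrt{\ell(s,t)}+\ell(s,t),\qquad\text{where }\ell(s,t)=(t-s)\sup_{[s,t]}\|R\|_\infty.\tag{22}$$

By (19), $\ell(t_j,t_{j+1})\ge\kappa^2/9$ for infinitely many $j$. Since $R$ is bounded below and nondecreasing, it follows that $\max_MR\to\infty$. For large $j$, the supremum in $\ell(t_j,t_{j+1})$ then equals $\max_MR(t_{j+1})$. Hence
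$$(T-t_{j+1})\max_MR(t_{j+1})\ge\theta\kappa^2/9$$
for infinitely many $j$. This is the lower bound in (4).

By monotonicity, $\int_t^T\max_MR\ge(T-t)\max_MR(t)$. These tails do not tend to zero, so the integral in (4) diverges.

**The polynomial bound.** Put $s_j=(1-\vartheta^j)T$ with $0<\vartheta<1$. By (21), $\ell(s_j,s_{j+1})\le C_n(1-\vartheta)/\vartheta$ for all large $j$. Choose $\vartheta=\vartheta(n)$ so close to $1$ that (22) gives $\omega(s_j,s_{j+1})\le\kappa$ for these $j$. Lemma 9 then gives $\Theta(s_j)\le C(g_0)\Lambda^j$. Therefore
$$\|\mathrm{Rm}(t)\|_\infty\le C(g_0)(T-t)^{-p},\qquad p=\frac{\log\Lambda}{\log(1/\vartheta)}.$$
This completes the proof of Theorem 3. ∎

**Corollary 10.** A maximal Schouten flow on a closed manifold exists for all $t\ge0$ if and only if its scalar curvature is nowhere positive at any time.

*Proof.* A positive value of $R$ forces $T<\infty$ by (20). Conversely, $T<\infty$ forces a positive value of $R$ by (4). ∎
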